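\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[lemma]{Definition}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\HH}{\mathbf{H}}
\newcommand{\Sp}{\mathbb{S}^{m-1}}
\newcommand{\J}{\mathcal{J}}
\newcommand{\X}{\mathcal{X}}
\newcommand{\QL}{\mathscr{Q}}
\newcommand{\EE}{\mathscr{E}}
\newcommand{\MM}{\mathscr{M}}
\newcommand{\one}{\mathbf{1}}
\DeclareMathOperator{\Fin}{Fin}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\ran}{ran}
\DeclareMathOperator{\Span}{span}

\begin{document}

\title{Classification of the characteristic quantum limits\\ on products of Heisenberg manifolds}
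\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We determine all the Quantum Limits (QLs) carried by the characteristic cone for the sub-Laplacian on a product of $m$ compact Heisenberg manifolds, for every $m$. They are the superpositions of explicit elementary measures which satisfy one arithmetic compatibility condition.

Where no vertical momentum vanishes, these QLs are exactly the countable sums of measures invariant under vertical circle actions with odd weights of the appropriate signs. This gives a negative answer to a question of Letrouit. Where some vertical momentum vanishes, Schr\"odinger evolutions survive in the limit, and Letrouit's invariance theorem has to be corrected. Finally, for $m\geq 3$, the set of these QLs is not convex.
\end{abstract}

\section{Introduction and main results}

\subsection{Motivation}

\subsubsection{The sub-Laplacian}

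Let $\HH$ be the left quotient of the Heisenberg group, namely $\R^3$ with the law
\[ (x,y,z)\star(x',y',z')=(x+x',y+y',z+z'-xy'), \]
by the lattice $(\sqrt{2\pi}\Z)^2\times2\pi\Z$. It carries the vector fields $X=\partial_x$ and $Y=\partial_y-x\partial_z$. We fix $m\geq2$ and consider on $\HH^m$ the commuting operators
\[ L_j=-X_j^2-Y_j^2,\qquad Z_j=-i\partial_{z_j},\qquad L=-\Delta=L_1+\cdots+L_m. \]
For $I\subset\{1,\dots,m\}$ we write $L_I=\sum_{i\in I}L_i$. We set $\T=\R/2\pi\Z$, and all Haar measures have mass $1$.

\subsubsection{Quantum Limits}

A probability measure $\nu$ on $S^*\HH^m$ is a \emph{Quantum Limit} (QL) if there are normalized eigenfunctions $\varphi_k$ of $L$, with eigenvalues $\lambda_k\to+\infty$, such that $(P\varphi_k,\varphi_k)\to\int b\,d\nu$ for every $P\in\Psi^0(\HH^m)$ with principal symbol $b$. Let $\Sigma$ be the cone on which the principal symbol of $L$ vanishes. Using the direction $p$ of $(p_{z_1},\dots,p_{z_m})$, we identify its image in $S^*\HH^m$ with
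\[ S\Sigma=\HH^m\times\Sp. \]
Every QL can be written as $\beta\nu_0+(1-\beta)\nu_\infty$, with probability measures satisfying $\nu_0(S\Sigma)=0$ and $\nu_\infty(S\Sigma)=1$. By the work of Colin de Verdi\`ere, Hillairet and Tr\'elat \cite{CHT}, $\beta=0$ along a density-one subsequence of any eigenbasis. The purpose of this paper is to determine the set
\[ \QL=\{\nu_\infty \mid \beta\nu_0+(1-\beta)\nu_\infty\text{ is a QL with }\beta<1\}. \]

This problem was studied by Letrouit \cite{Let}. For a non-empty $\J\subset\{1,\dots,m\}$, let $\Sp_\J$ be the set of $p$ whose non-zero coordinates are exactly those in $\J$, and let $S\Sigma_\J=\HH^m\times\Sp_\J$. For $s$ in the simplex $\mathbf S_\J=\{s\in\R_+^\J,\ \sum s_j=1\}$, let
\[ \vec\rho^{\,\J}_s=\sum_{j\in\J}\sgn(p_j)s_j\partial_{z_j}. \]
Let $\mathscr P_\infty$ be the set of probability measures on $S\Sigma$ whose restriction to each $S\Sigma_\J$ is an integral, over $s\in\mathbf S_\J$, of $\vec\rho^{\,\J}_s$-invariant measures. The main result of \cite{Let}, Theorem 2, asserts that $\QL\subset\mathscr P_\infty$. Theorems 3 and 4 of that paper realize as QLs a family of measures invariant under all the $\partial_{z_j}$, and one measure invariant under a single $\vec\rho^{\,\J}_s$. Whether every element of $\mathscr P_\infty$ is a QL is left open there. We will see that neither of the sets $\QL$ and $\mathscr P_\infty$ contains the other.

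\subsection{Elementary measures}

Let $J(\zeta_1,\zeta_2)=(\zeta_2,-\zeta_1)$, and write $\exp\zeta=\exp(\zeta_1X+\zeta_2Y)$ for $\zeta\in\R^2$. For $g\in\HH$, the map
\[ \Phi_{g,\zeta}:\T^2\to\HH,\qquad \Phi_{g,\zeta}(\theta,z)=g\exp(e^{\theta J}\zeta)\exp(z\partial_z) \]
parametrizes the vertical cylinder of radius $|\zeta|$ around $g$. It reduces to a vertical circle if $\zeta=0$. We are going to replace the factors of $\HH^m$ indexed by some set $A$ by such cylinders. We denote by $\sigma=(n_j,\alpha_j)_{j\in A}\in\Z^{2A}$ the frequencies dual to $t=(\theta_j,z_j)_{j\in A}\in\T^{2A}$, and we set
\[ Q(\sigma)=\sum_{j\in A}(2n_j+1)\alpha_j. \]

\begin{definition}\label{d:model}
A \emph{model of level} $\lambda\in\R$ consists of a partition $\{1,\dots,m\}=A\sqcup I$, a point $p\in\Sp$, pairs $(g_j,\zeta_j)\in\HH\times\R^2$ for $j\in A$, a closed subgroup $G\subset\T^{2A}$ and a unit vector $f\in L^2(G\times\HH^I)$. Setting
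\[ f_\sigma=\int_Ge^{-i\sigma\cdot t}f(t,\cdot)\,dt,\qquad S=\{\sigma\in\Z^{2A}\mid f_\sigma\neq0\}, \]
we require the following.
\begin{itemize}
\item[(M1)] $L_If_\sigma=(\lambda-Q(\sigma))f_\sigma$ for every $\sigma\in\Z^{2A}$.
\item[(M2)] $p_j=0$ unless $j\in A$ and $\zeta_j=0$. If $\zeta_j=0$, then $n_j$ is constant on $S$, and $(2n_j+1)p_j\geq0$.
\item[(M3)] For every $\varepsilon>0$ there is $\hat\sigma=(\hat n_j,\hat\alpha_j)\in\Z^{2A}$ such that $\sum_{j\in A}(\hat\alpha_jn_j+\hat n_j\alpha_j)$ is constant on $S$, and
\[ \hat n_jp_j\geq0,\qquad \big|2\hat n_j-|\zeta_j|^2\hat\alpha_j\big|<\varepsilon|\hat\alpha_j|\qquad\text{for all }j\in A. \]
\end{itemize}
The \emph{measure of the model} is the probability measure on $S\Sigma$ given by
\[ \Big(\prod_{j\in A}\Phi_{g_j,\zeta_j}\times\mathrm{Id}_{\HH^I}\Big)_*\big(|f|^2\,dt\,dq\big)\otimes\delta_p. \]
\end{definition}

Condition (M1) is an eigenvalue equation. Condition (M3) says that $f$ is an eigenfunction of helical vector fields whose pitch is almost that of the geodesics winding around the cylinders.

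One averaging operation is also allowed. Suppose that $Z_if=\beta_if$ with $\beta_i\neq0$ for all $i$ in a subset $I_0\subset I$. Let $V\subset\R^{2I_0}$ be a rational subspace invariant under $\bigoplus_{i\in I_0}\beta_iJ$. The measure of the model is invariant under $\partial_{z_i}$ for $i\in I_0$. It can therefore be averaged over the translations of $(x_i,y_i)_{i\in I_0}$ by $V$, which form a compact torus.

\begin{definition}
The measures obtained in this way from models of level $\lambda$, the case $V=0$ included, are the \emph{elementary measures of level $\lambda$}. They form a set $\EE_\lambda$. We denote by $\MM_\lambda$ the set of superpositions $\int_\Omega\mu_\omega\,d\mathbb P(\omega)$, where $\mathbb P$ is a probability measure and $(\mu_\omega)$ is a measurable family in $\EE_\lambda$.
\end{definition}

Here are three examples of level $0$.
\begin{itemize}
\item[(a)] \emph{Circles with odd weights.} Let $p\in\Sp_\J$, $A=\J$ and $\zeta_j=0$, and let $w_j=2n_j+1$ have the sign of $p_j$. Take $G=\{(\theta,sw)\mid\theta\in\T^A,\ s\in\T\}$ and $f=e^{in\cdot\theta}$. Then $S=\{(n,\alpha)\mid w\cdot\alpha=0\}$, and (M3) holds with $\hat n_j=0$, $\hat\alpha_j=1$. We get the uniform measure on an orbit of $\sum w_j\partial_{z_j}$ in $\HH^\J$, times the Haar measure of the other factors.
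\item[(b)] \emph{Schr\"odinger evolutions.} Let $A=\{1\}$, $\zeta_1=0$, $p=(1,0,\dots,0)$ and $G=\T^2$. Take $f=e^{-iz_1L_I}u$, where the unit vector $u\in L^2(\HH^I)$ involves only integer eigenvalues. The coordinate $z_1$ plays the role of time.
\item[(c)] \emph{Waves on a cylinder.} Let $m=2$, $A=\{1,2\}$, $p=(1,0)$, $\zeta_1=0$, $|\zeta_2|^2=2$ and $G=\T^4$. Take $f=\sum_{s\in\Z}c_se^{is(\theta_2-z_2)+i(2s^2+s)z_1}$ with $\sum|c_s|^2=1$.
\end{itemize}

\subsection{Main results}

Our first result is the classification.

\begin{theorem}\label{t:main}
For a probability measure $\nu$ on $S\Sigma$, the following are equivalent:
\begin{itemize}
\item[(i)] $\nu\in\QL$;
\item[(ii)] $\nu$ is a QL;
\item[(iii)] $\nu$ is a countable convex combination $\sum_ic_i\nu_i$ such that, for each $N$, the measures $\nu_1,\dots,\nu_N$ belong to a common set $\MM_\lambda$.
\end{itemize}
In particular, $\QL$ is the closure of $\bigcup_\lambda\MM_\lambda$ for the total variation norm.
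\end{theorem}

The second result gives the optimal form of the invariance property. Let $\mathbf S_\J^{\rm odd}$ be the countable set of those $s\in\mathbf S_\J$ which are proportional to a vector of positive odd integers. The \emph{$\J$-marginal} of $\nu$ is the image of $\nu|_{S\Sigma_\J}$ in $\HH^\J\times\Sp_\J$. For $\J=\{1,\dots,m\}$, it is the restriction of $\nu$ to a dense open subset of $S\Sigma$.

\begin{theorem}\label{t:odd}
Let $\varrho^\J$ be non-negative measures on the spaces $\HH^\J\times\Sp_\J$, whose masses add up to $1$. They are the marginals of an element of $\QL$ if and only if, for every $\J$,
\[ \varrho^\J=\sum_{s\in\mathbf S_\J^{\rm odd}}\varrho_s^\J,\qquad\text{with $\varrho_s^\J\geq0$ invariant under $\vec\rho^{\,\J}_s$.} \]
\end{theorem}

The last result shows that the condition on the levels in Theorem \ref{t:main} cannot be omitted. It also shows that, for $m\geq3$, no convex class such as $\mathscr P_\infty$ can coincide with $\QL$.

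\begin{theorem}\label{t:convex}
If $m\geq3$, the set $\QL$ is not convex.
\end{theorem}

\subsection{Comments on the main results}

\paragraph{Not every element of $\mathscr P_\infty$ is a QL.} By Theorem \ref{t:odd}, each marginal is invariant under the simultaneous translation of all the $z_j$ by $\pi$. Hence the uniform measure on an orbit of $\partial_{z_1}+2\partial_{z_2}$, placed at $p=2^{-1/2}(1,1,0,\dots,0)$, lies in $\mathscr P_\infty$ and is not a QL.

\paragraph{Not every element of $\QL$ lies in $\mathscr P_\infty$.} Let $\vartheta$ be a normalized function on the second factor with $L_2\vartheta=Z_2\vartheta=\vartheta$. Example (b) with $u=2^{-1/2}(1+\vartheta)$ gives a QL carried by $S\Sigma_{\{1\}}$, with density
\[ \tfrac12\,|1+e^{-iz_1}\vartheta(q_2)|^2. \]
It is not invariant under $\partial_{z_1}$. This can be checked directly: it is the QL of the eigenfunctions $2^{-1/2}(\psi_k\otimes1+\psi_{k-1}\otimes\vartheta)$, where the $\psi_k$ are the Gaussian solutions of $L_1\psi_k=Z_1\psi_k=k\psi_k$ concentrating on a vertical circle.

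Thus \cite[Theorem 2]{Let} does not hold as stated when $\J\neq\{1,\dots,m\}$. In \cite[Section 4.4]{Let}, a symbol is replaced by its average over the factors outside $\J$, and this is legitimate only for the $\J$-marginal. Theorem \ref{t:odd} sharpens the statement for marginals and proves its converse. We do not use \cite[Theorem 2]{Let}.

\paragraph{What is not addressed.} We do not describe $\nu_0$, a problem which contains that of the QLs of the flat torus of dimension $2m$ (see \cite{Jak}). We also do not decide whether $\QL$ is convex when $m=2$.

\subsection{Related problems and bibliographical comments}

\paragraph{Quantum Limits of sub-Laplacians.} The case $m=1$ is treated in \cite{CHT}. From \cite{CHT,Let} we take the factorization of $L_j$ into commuting first-order operators and the use of joint spectral cut-offs. Fermanian Kammerer, Fischer and Flynn \cite{FFF}, following \cite{FF}, proved invariance properties on general step-two nilmanifolds. On $\HH^m$, their central flows are those with odd weights, and they govern the regime where every $|Z_j|$ is comparable to the eigenvalue. These are necessary conditions, and no converse is given. Other geometries are studied in \cite{AR,Arn}.

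\paragraph{Magnetic Laplacians.} Morin and Rivi\`ere \cite{MR} proved that high Landau levels equidistribute on the two-torus; see \cite{Lec} for a time-dependent version. Lemma \ref{l:disp} below is a relative of these results for several factors, varying magnetic fields and off-diagonal matrix elements. Its last step is the classical argument for the continuity of the spectrum of nilflows \cite{AGH}.

\paragraph{Integrable systems.} On flat tori, Schr\"odinger evolutions attached to resonant lattices appear in the two-microlocal analysis of Anantharaman, Fermanian Kammerer and Maci\`a \cite{AM,AFM}. This is the idea behind Section \ref{s:profiles}. We also use Weinstein's averaging method \cite{Wei}, and we glue eigenfunctions as in \cite{JZ,Let}. Non-convex sets of semiclassical measures were found by Arnaiz and Maci\`a \cite{ArM} for harmonic oscillators with incommensurable frequencies. In Theorem \ref{t:convex} the obstruction is a congruence.

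\paragraph{Structure of the paper.} Section \ref{s:prelim} contains preliminaries, and Section \ref{s:selection} a vanishing result for matrix elements. The two directions of Theorem \ref{t:main} are proved in Sections \ref{s:nec} and \ref{s:suff}. Theorems \ref{t:odd} and \ref{t:convex} are deduced in Sections \ref{s:odd} and \ref{s:convex}.

\section{Preliminaries for the proof of Theorem \ref{t:main}}\label{s:prelim}

\subsection{Sketch of proof}

The operator
\[ \kappa_j=L_j(1+Z_j^2)^{-1} \]
measures the squared radius of the classical helices in the $j$-th factor. If $L_j$ stays bounded, this factor goes into $I$. If $\kappa_j$ stays bounded and $L_j$ does not, the factor becomes a cylinder. The factors where $\kappa_j\to+\infty$ may resonate with each other. We show that they equidistribute vertically and along a rational horizontal subspace $V$, and that after removing the oscillators attached to $V$ they fall into the two previous cases or are flat tori. What remains is a problem about lattice points on a quadric. The local limits of such sets of lattice points form a countable family, and each of them produces models.

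\subsection{Horizontal oscillators}

For $\alpha\in\Z^m$, let $L^2_\alpha$ be the space where $Z=(Z_1,\dots,Z_m)$ equals $\alpha$, and let $B_\alpha=\bigoplus_j\alpha_jJ$, acting on $\R^{2m}$. We denote by $\mathbf x=(x_j,y_j)_j$ the horizontal coordinates, and we set $e_\xi=e^{i\xi\cdot\mathbf x}$ for $\xi\in\sqrt{2\pi}\Z^{2m}$. For $\eta\in\R^{2m}$, let $\X_\eta$ be the corresponding combination of the $X_j,Y_j$, and let $D_\eta=-i\X_\eta$. On $L^2_\alpha$,
\begin{equation}\label{e:ccr}
[D_\eta,D_{\eta'}]=i\,\eta\cdot B_\alpha\eta',\qquad [D_\eta,e_\xi]=(\xi\cdot\eta)e_\xi.
\end{equation}
For a subspace $W\subset\R^{2m}$ with orthonormal basis $(\eta_i)$, let $L[W]=\sum_iD_{\eta_i}^2$. If $B_\alpha W\subset W$, then on $L^2_\alpha$
\begin{equation}\label{e:rot}
[L[W],D_\eta]=2iD_{B_\alpha\eta}\quad(\eta\in W),\qquad [L[W],D_\eta]=0\quad(\eta\perp W).
\end{equation}
If $B_\alpha V=V$ and $\dim V=2d$, the Stone--von Neumann theorem gives
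\begin{equation}\label{e:svn}
L^2_\alpha=\mathcal K_\alpha(V)\otimes\ell^2(\N^d),\qquad L[V]=\sum_{l=1}^db_l(2M_l+1).
\end{equation}
Here $\mathcal K_\alpha(V)\subset L^2_\alpha$ is the lowest eigenspace of $L[V]$, the $M_l$ are the coordinates of $\N^d$, and each $b_l$ is one of the non-zero $|\alpha_j|$. The operators $D_\eta$ and $e_\xi$ with $\eta,\xi\perp V$ act on the first factor only.

A \emph{monomial} with frequencies $(\gamma,\xi)$ is a product $a=a_1\otimes\cdots\otimes a_m$ of smooth functions with $Z_ja_j=\gamma_ja_j$, such that $a_j=e_{\xi_j}$ whenever $\gamma_j=0$. We put $\xi_j=0$ when $\gamma_j\neq0$. Monomials span a dense subspace of $C^0(\HH^m)$.

\subsection{Cylinders}

In this subsection we work on one copy of $\HH$. For $\alpha\neq0$, the eigenvalues of $L$ on $L^2_\alpha$ are the positive odd multiples of $|\alpha|$, each with multiplicity $|\alpha|$ (see \cite[Section 3.1]{CHT}). We can thus define an integer-valued operator $\mathsf N$ by
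\[ L=(2\mathsf N+1)Z\quad\text{where }Z\neq0, \]
and $\mathsf N=0$ on $L^2_0$. For $\tau=(n,\alpha)$ with $(2n+1)\alpha>0$, let $\mathcal H_\tau$ be the joint eigenspace of $(\mathsf N,Z)$. For other $\tau$, let $\mathcal H_\tau=0$.

Let $\mathcal Y=\{p_z\neq0\}\subset S^*\HH$, and let $h_X,h_Y$ be the symbols of $-iX,-iY$. We use on $\mathcal Y$ the coordinates $(g,\zeta,\epsilon)\in\HH\times\R^2\times\{\pm1\}$, where $\epsilon=\sgn p_z$, $\zeta=(-h_Y,h_X)/p_z$, and the base point is $q=g\exp\zeta$. The Hamiltonian flow of $(h_X^2+h_Y^2)/(2p_z)$ is given by
\[ \dot\zeta=J\zeta,\qquad \dot q=\X_{J\zeta}-\tfrac12|\zeta|^2\partial_z, \]
so it fixes $g$. Together with the flow of $p_z$, it defines an action of $\T^2$ on $\mathcal Y$, whose orbits project to the maps $\Phi_{g,\zeta}$. A function $b$ has \emph{weight} $\sigma\in\Z^2$ if $b(t\cdot y)=e^{i\sigma\cdot t}b(y)$.

\begin{lemma}\label{l:weight}
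Let $b\in C_c^\infty(\mathcal Y)$ have weight $\sigma$. There is $\widehat b\in\Psi^0(\HH)$ with principal symbol $b$ which maps each $\mathcal H_\tau$ into $\mathcal H_{\tau+\sigma}$, and which satisfies $\widehat b=\chi(\kappa)\widehat b\chi(\kappa)$ for some $\chi\in C_c^\infty(\R)$.
\end{lemma}

\begin{proof}
The operator $1+L+Z^2$ is elliptic. A smooth function of a self-adjoint element of $\Psi^0$ lies in $\Psi^0$, with the expected principal symbol \cite{Str}. Hence $\chi(\kappa)\in\Psi^0$ for $\chi\in C_c^\infty(\R)$, with symbol $\chi(|\zeta|^2)$. As $Z$ is elliptic on $\mathcal Y$, also $\mathsf N\chi(\kappa)\in\Psi^1$, with symbol $\chi(|\zeta|^2)(h_X^2+h_Y^2)/(2p_z)$.

Take $P$ with principal symbol $b$ and $P=\chi(\kappa)P\chi(\kappa)$. After a smoothing modification of finite rank, $P$ and $P^*$ vanish on $L^2_0$. Set
\[ \widehat b=\int_{\T^2}e^{-i\sigma\cdot(\theta,z)}\,e^{i(\theta\mathsf N+zZ)}Pe^{-i(\theta\mathsf N+zZ)}\,d\theta\,dz. \]
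In this formula $\mathsf N$ may be replaced by $\mathsf N\chi(\kappa)$, so Egorov's theorem gives the result.
\end{proof}

\begin{lemma}\label{l:states}
Let $(g,\zeta)\in\HH\times\R^2$, and let $\tau_k=(n_k,\alpha_k)$ satisfy $|\alpha_k|\to\infty$ and $0<(2n_k+1)/\alpha_k\to|\zeta|^2$. Let $\sigma$ range over $\Z^2$ if $\zeta\neq0$, and over $\{0\}\times\Z$ if $\zeta=0$. There are $\psi_{k,\sigma}\in\mathcal H_{\tau_k+\sigma}$ such that, for all $a\in C^0(\HH)$,
\[ (a\psi_{k,\sigma},\psi_{k,\sigma'})\longrightarrow\int_{\T^2}a(\Phi_{g,\zeta}(t))\,e^{i(\sigma-\sigma')\cdot t}dt. \]
\end{lemma}

\begin{proof}
We may assume that $\alpha_k$ has a constant sign $\epsilon$. On $L^2_{\alpha_k}$, let $\widehat\zeta=(iY,-iX)/\alpha_k$. By \eqref{e:ccr}, the magnetic translations $T_\xi=e_\xi e^{-i\xi\cdot\widehat\zeta}$ commute with $X$ and $Y$. The two of them, $T$ and $T'$, associated with the standard basis of $\sqrt{2\pi}\Z^2$ satisfy $TT'=e^{\pm2\pi i/\alpha_k}T'T$.

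Given $c,c'$ of modulus $1$, there is thus an eigenvector $e\in\mathcal H_{\tau_k}$ of $T$ with eigenvalue $c+O(1/|\alpha_k|)$. Normalizing the orthogonal sum $\sum_{0\leq l<|\alpha_k|^{1/2}}(T'/c')^le$, we get $\psi_k\in\mathcal H_{\tau_k}$ with $(T-c)\psi_k\to0$ and $(T'-c')\psi_k\to0$. We take for $c,c'$ the corresponding values $e_\xi(g)$.

Any microlocal defect measure $\mu$ of $(\psi_k)$ is carried by the points $(g',\zeta',\epsilon)$ with $|\zeta'|=|\zeta|$. Since $\|(\xi\cdot\widehat\zeta)^l\psi_k\|\leq C^l\sqrt{l!}$, we can expand the exponential and find $(T_\xi\psi_k,\psi_k)\to\int e_\xi(g')\,d\mu$ along the subsequence defining $\mu$. Hence $\mu$ is carried by the orbit of $(g,\zeta,\epsilon)$. By Lemma \ref{l:weight} it annihilates the functions of non-zero weight, so it is the uniform measure on this orbit. We conclude by setting $\psi_{k,\sigma}=\widehat{b}_\sigma\psi_k$, where $b_\sigma$ has weight $\sigma$ and equals $1$ at $(g,\zeta,\epsilon)$.
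\end{proof}

\subsection{Ultrapowers}

To avoid repeated extractions, we fix a non-principal ultrafilter on $\N$. In Sections \ref{s:selection} and \ref{s:nec}, limits in $k$ are taken along it, and ``for almost all $k$'' means for $k$ in one of its members. The ultrapower of a Hilbert space is the Hilbert space of its bounded sequences, modulo those tending to $0$. Bounded sequences of operators induce operators on it.

For a self-adjoint $T\geq0$, let $\Fin(T)$ be the strong limit, as $R\to\infty$, of the projections induced by $\one(T\leq R)$. We say that $T$ is \emph{finite} on $\Psi$ if $\Fin(T)\Psi=\Psi$, and \emph{infinite} on $\Psi$ if $\Fin(T)\Psi=0$. In the second case, $\Psi$ is represented by a sequence in the range of $\one(T\geq R_k)$ with $R_k\to\infty$.

The range of $\Fin(T)$ is the closure of the set of classes of bounded sequences $(u_k)$ with $\|T^{1/2}u_k\|$ bounded. Therefore a bounded operator $P$ commutes with $\Fin(T)$ as soon as
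\begin{equation}\label{e:fin}
\|T^{1/2}Pu\|+\|T^{1/2}P^*u\|\leq C\|(1+T)^{1/2}u\|\qquad\text{for all }u.
\end{equation}

\section{A selection rule}\label{s:selection}

\subsection{Helices of large radius}

\begin{lemma}\label{l:disp}
Let $a$ be a monomial with frequencies $(\gamma,\xi)$ on a product of any number of copies of $\HH$. Let $\alpha_k$ be integer vectors such that
\[ W=\ran B_\gamma+\Span\{B_{\alpha_k}^l\xi\mid l\geq1\} \]
does not depend on $k$. Let $u_k\in L^2_{\alpha_k}$ and $u_k'\in L^2_{\alpha_k+\gamma}$ be smooth normalized eigenfunctions of $L[W]$, with eigenvalues $E_k$ and $E_k'$. If $E_k/(1+|\alpha_k|^2)\to\infty$, then $(au_k,u_k')\to0$.
\end{lemma}

\begin{proof}
The space $W$ is invariant under $B_{\alpha_k}$ and $B_\gamma$. Let $(\eta_i)$ be an orthonormal basis of $W$, and let $h=E_k^{-1/2}$, so that $h(1+|\alpha_k|)\to0$.

\emph{Step 1: a transport equation.} Let $P$ denote any product of operators $hD_\eta$ with $\eta\in W$, and $b$ any smooth function. By \eqref{e:rot}, $[L[W],P]$ is a combination of products of the same length with coefficients $O(|\alpha_k|)$. Since $\sum_i\|hD_{\eta_i}Pu_k\|^2=(h^2L[W]Pu_k,Pu_k)$, induction on the length gives $\|Pu_k\|=O(1)$. Computing $h[L[W],bP]$, we then find
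\begin{equation}\label{e:transport}
h(E_k'-E_k)(bPu_k,u_k')=-2i\sum_i\big((\X_{\eta_i}b)\,hD_{\eta_i}Pu_k,u_k'\big)+o(1).
\end{equation}
If $h|E_k'-E_k|\to\infty$, the lemma follows by taking $b=a$ and $P=1$. We thus assume that $h(E_k'-E_k)\to2\tau\in\R$. Then $h^2E_k'\to1$, and the same bounds hold for $u_k'$.

Consider, in the ultrapower, the span of the classes of all $bPu_k$ and $bPu_k'$. On it, the $hD_{\eta_i}$ define symmetric operators whose squares add up to $1$. They commute with each other and with multiplications. We get a joint spectral measure in the variables $(q,v)$, where $v$ is a unit vector of $W$. Let $\varrho$ be its matrix element between $(u_k)$ and $(u_k')$, and let $\varrho_1,\varrho_2$ be the two diagonal ones. Then $|\varrho|$ is absolutely continuous with respect to both $\varrho_1$ and $\varrho_2$. By \eqref{e:transport}, $\int\X_v\phi\,d\varrho=i\tau\int\phi\,d\varrho$ for every smooth $\phi(q,v)$. Hence, for all $T>0$,
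\[ \lim_k(au_k,u_k')=\int a_T\,d\varrho,\qquad a_T(q,v)=\frac1T\int_0^Te^{-i\tau t}a(q\exp t\X_v)\,dt. \]
It suffices to prove that $a_T\to0$ $|\varrho|$-almost everywhere as $T\to\infty$.

\emph{Step 2: two rotation invariances.} Choose a basis of $W\otimes\mathbb C$ made of common eigenvectors of the $B_{\alpha_k}$. For a product $P$ formed with these vectors, \eqref{e:rot} gives $[L[W],P]=2(\varpi\cdot\alpha_k)P$ on $L^2_{\alpha_k}$, for a fixed integer vector $\varpi$. So $(Pu_k,u_k)=0$ unless $\varpi\cdot\alpha_k=0$. The vectors $\varpi$ which are orthogonal to $\alpha_k$ for almost all $k$ form a finitely generated group. Hence, for almost all $k$, $\alpha_k$ is orthogonal to this whole group. Comparing moments, we see that the $v$-marginal of $\varrho_1$ is invariant under $e^{tB_{\alpha_k}}$ for almost all $k$. The same holds for $\varrho_2$ and $B_{\alpha_k+\gamma}$. Fix one $k$ with both properties, and write $B=B_{\alpha_k}$.

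A set of the form $\{v\mid\eta\cdot v=c,\ \eta\cdot e^{tB}v\not\equiv c\}$ meets each orbit of $e^{tB}$ at countably many times, so it is $\varrho_1$-negligible. The same holds for $B+B_\gamma$ and $\varrho_2$. Consequently, for $|\varrho|$-almost every $(q,v)$:
\begin{itemize}
\item[(1)] every integer vector orthogonal to $v$ is orthogonal to $Bv$ and to $(B+B_\gamma)v$; thus $B_\gamma v$ belongs to the smallest rational subspace $V(v)$ containing $v$;
\item[(2)] if $\xi\cdot v=\tau$, then $v\perp B^l\xi$ for all $l\geq1$.
\end{itemize}

\emph{Step 3: conclusion.} Fix such a point. If $B_\gamma v=0$, then $a(q\exp t\X_v)=e^{it\xi\cdot v}a(q)$. Moreover $\xi\cdot v\neq\tau$, since otherwise (2) would give $v\perp W$. So $a_T(q,v)\to0$.

If $v'=B_\gamma v\neq0$, we write $a^s(q)=a(q\exp s\X_v)$. The function $a^s\bar a$ depends only on $\mathbf x$. By the Kronecker--Weyl theorem, its mean along $t\mapsto q\exp t\X_v$ equals its average $c(s)$ over the subtorus $\mathbf x(q)+V(v)$. By (1), $\X_{v'}(a^s\bar a)$ has average zero on this subtorus. On the other hand, \eqref{e:ccr} gives
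\[ \X_{v'}a^s=(\X_{v'}a)^s-is|v'|^2a^s. \]
Therefore $c(s)=O(1/s)$, and van der Corput's inequality yields $a_T(q,v)\to0$.
\end{proof}

\subsection{The rule}

Let $\lambda_k$ be eigenvalues of $L$, and let $\Pi$ be the projection induced by $\one(L=\lambda_k)$. Fix $F\subset\{1,\dots,m\}$. A \emph{pattern} prescribes the signs $\epsilon_j\in\{-1,0,1\}$ of the $\alpha_j$ for $j\in F$, and prescribes which of these $|\alpha_j|$ are equal. There are finitely many patterns. We fix one and work in the sum of the corresponding spaces $L^2_\alpha$. For $C\subset F$ we set $J_C=\bigoplus_{j\in C}\epsilon_jJ$.

Given a monomial $a$ with frequencies $(\gamma,\xi)$, we partition $\{1,\dots,m\}$ into \emph{blocks} $C$, each with a subspace $W_C\subset\R^{2C}$:
\begin{itemize}
\item each $j$ such that $j\notin F$ or $\gamma_j\neq0$ forms a block, and $W_C=\R^2$;
\item the other indices are grouped according to the value of $|\alpha_j|$. We set $W_C=\Span(\xi_C,J_C\xi_C)$ if this value is not zero, and $W_C=0$ otherwise.
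\end{itemize}
Let $|Z_C|$ be the common value of the $|Z_j|$, $j\in C$. The operators $\kappa_C=L[W_C](1+|Z_C|^2)^{-1}$ commute with each other, with $L$ and with $Z$.

\begin{proposition}\label{p:selection}
Let $\Psi=\Pi\Psi$ have the given pattern, and assume that $\kappa_j$ is finite on $\Psi$ for all $j\notin F$. If some $\kappa_C$ is infinite on $\Psi$, then $\Pi a\Psi=0$.
\end{proposition}

\begin{proof}
Splitting $\Psi$, we may assume that each $\kappa_C$ is either finite or infinite on it. We call the block \emph{tame} or \emph{wild} accordingly. By density, we may assume that $\Psi$ is represented by eigenfunctions with $\kappa_C\leq R$ for tame blocks and $\kappa_C\geq R_k\to\infty$ for wild blocks.

Call an operator on a product of factors a \emph{shift} if it is an orthogonal direct sum of maps $\mathcal A_i\to\mathcal A_i'$, where each $\mathcal A_i$ and each $\mathcal A_i'$ lies in an eigenspace of the sub-Laplacian of these factors. Tensor products of shifts are shifts. For a tame block, let $T_C=a_C\one(\kappa_C\leq R)$, restricted to a fixed value of $\alpha$, where $a_C=\bigotimes_{j\in C}a_j$. We claim that, up to an error $\varepsilon$ in norm, $T_C$ is a sum of shifts whose number and norms are bounded independently of $\alpha$.

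Suppose first that $|Z_C|$ is non-zero on both the source and the target of $T_C$. Then $K=L_C/|Z_C|$ has integer spectrum. For a single factor, $[L_j,a_j]\one(\kappa_j\leq R)=O(|\alpha_j|)$, and
\[ \big(|\alpha_j+\gamma_j|^{-1}-|\alpha_j|^{-1}\big)L_j\one(\kappa_j\leq R)=O(1). \]
For the other blocks, $[L_C,e_{\xi_C}]=e_{\xi_C}(2D_{\xi_C}+|\xi_C|^2)$ with $\xi_C\in W_C$. In both cases $KT_C-T_CK$ is bounded uniformly in $\alpha$. The periodic function $\theta\mapsto e^{i\theta K}T_Ce^{-i\theta K}$ is thus uniformly Lipschitz. Its Fourier coefficients are shifts, and the claim follows from Fej\'er's theorem. In the remaining cases, either $T_C$ is one of at most two fixed operators of finite rank, or $T_C=e_{\xi_C}$ permutes the characters of a flat torus. The claim is then clear.

We may therefore replace the tame part of $a$ by a bounded shift $T$. Let $a'$ and $\alpha'$ be the parts of $a$ and $\alpha$ in the wild factors. Let $W$ be the sum of the wild $W_C$, and $W'$ its orthogonal complement in the wild factors. By \eqref{e:ccr}, $L[W']$ commutes with $a'$. So the compression of $a'\otimes T$ to the eigenspace of $\lambda_k$ is an orthogonal direct sum, indexed by $\alpha$, by $i$ and by the eigenvalue of $L[W']$. In each summand, $a'$ acts between two eigenspaces of $L[W]$. In those which contribute to $\Pi a\Psi$, the eigenvalue of $L[W]$ on the source is at least $R_k(1+|\alpha'|^2)/m$.

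Finally, distinct wild blocks of the second kind have distinct non-zero values of $|Z_C|$. By Vandermonde's determinant, $W$ is the space attached to $a'$ in Lemma \ref{l:disp}. That lemma shows that the supremum of the norms of these summands tends to $0$.
\end{proof}

\section{Proof of Theorem \ref{t:main}: from eigenfunctions to models}\label{s:nec}

The implication (ii)$\Rightarrow$(i) is trivial. In this section we prove (i)$\Rightarrow$(iii).

\subsection{Reduction to fixed regimes}

Let $\nu=\nu_\infty\in\QL$. As in \cite[Section 2]{Let}, we apply to the eigenfunctions the cut-off $\chi(\varepsilon^{-1}L(1+L+|Z|^2)^{-1})$, where $\chi\in C_c^\infty(\R)$ equals $1$ near $0$. We let $\varepsilon$ tend to $0$ slowly with $k$, and we normalize. This gives eigenfunctions $\varphi_k$ with QL $\nu$, on whose joint spectrum
\begin{equation}\label{e:char}
\lambda_k\leq\varepsilon_k|Z|^2,\qquad\varepsilon_k\to0.
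\end{equation}
For the class $\Psi=\Pi\Psi$ of any bounded sequence of eigenfunctions satisfying \eqref{e:char}, we define a measure $\nu_\Psi$ on $S\Sigma$ by
\[ \int a(q)c(p)\,d\nu_\Psi=\big(a\,c(Z/|Z|)\Psi,\Psi\big). \]
It is non-negative, because $a$ and $c(Z/|Z|)$ commute where $|Z|$ is infinite. For the class of $(\varphi_k)$, we have $\nu_\Psi=\nu$.

Call a finite measure \emph{good} if it is a countable sum of measures, each of which lies in $\R_+\MM_{\lambda_k}$ for almost all $k$. A good probability measure satisfies (iii), and a countable sum of good measures with finite total mass is good. We prove that $\nu_\Psi$ is good.

If we split $\Psi$ by countably many orthogonal projections which commute with $\Pi$ and with the test operators, then $\nu_\Psi$ splits accordingly. By the Leibniz rule, monomials satisfy \eqref{e:fin} for $T=L_j$ and for $T=\kappa_j$. We may thus assume that each index $j$ is of one of three kinds:
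\begin{itemize}
\item \emph{bounded}: $L_j$ is finite on $\Psi$;
\item \emph{slow}: $\kappa_j$ is finite and $L_j$ is infinite on $\Psi$, so that $|Z_j|$ is infinite;
\item \emph{fast}: $\kappa_j$ is infinite on $\Psi$.
\end{itemize}
Let $F$ be the set of fast indices.

\subsection{The fast factors}\label{s:fast}

Let $a$ be a monomial with $\gamma_j\neq0$ for some $j\in F$. Proposition \ref{p:selection}, applied to each pattern of $c(Z/|Z|)\Psi$, gives $\int ac\,d\nu_\Psi=0$. Hence
\begin{equation}\label{e:zF}
\nu_\Psi\text{ is invariant under $\partial_{z_j}$ for every }j\in F.
\end{equation}
From now on we only need to test monomials with $\gamma_F=0$. These commute with the $Z_j$, $j\in F$. Splitting again, we assume that $\Psi$ has a fixed pattern, and that for each $j\in F$, either $Z_j$ equals a fixed integer or $|Z_j|$ is infinite. Let $C_0=\{j\in F\mid Z_j=0\}$. The classes of $F\setminus C_0$ for the relation $|Z_i|=|Z_j|$ are called \emph{clusters}. A cluster is finite or infinite according to $|Z_C|$.

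Fix a cluster $C$. For each of the countably many rational $J_C$-invariant subspaces $U\subset\R^{2C}$, let
\[ \mathsf P_U=\Fin\big(L[U](1+|Z_C|^2)^{-1}\big). \]
These projections commute with $\Pi$ and, by \eqref{e:ccr} and \eqref{e:fin}, with the test operators. Moreover,
\begin{equation}\label{e:lattice}
\mathsf P_W\mathsf P_U=\mathsf P_{U+W}.
\end{equation}
Indeed, let $\chi=\one(L[W]\leq R(1+|Z_C|^2))$. Decomposing $\eta$ along $W$ and $W^\perp$, we get $\|[D_\eta,\chi]\|\leq C_R|\eta||Z_C|$. So $\chi$ maps $\ran\mathsf P_U$ into $\ran\mathsf P_{U+W}$. The latter is contained in $\ran\mathsf P_U\cap\ran\mathsf P_W$, and \eqref{e:lattice} follows by letting $R\to\infty$.

In particular the $\mathsf P_U$ commute with each other, hence with the $\Fin(\kappa_j)$. The projections $\mathsf P_U-\sup_{U'\supsetneq U}\mathsf P_{U'}$ are mutually orthogonal, and their sum is the identity. We may thus assume that, for each cluster, there is $U_C$ such that $\mathsf P_{U_C}\Psi=\Psi$, and $\mathsf P_W\Psi=0$ whenever $W\not\subset U_C$. Let $V_C$ be the orthogonal complement of $U_C$ in $\R^{2C}$. By Proposition \ref{p:selection}, $\int ac\,d\nu_\Psi=0$ if $\xi_C\notin U_C$. In other words,
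\begin{equation}\label{e:VC}
\nu_\Psi\text{ is invariant under the horizontal translations by each }V_C.
\end{equation}

We now apply \eqref{e:svn} to each $V_C$. Since $\mathcal K_\alpha(V_C)$ is a subspace of $L^2_\alpha$, this turns $\varphi_k$ into an element $\varphi_k'$ of $L^2(\HH^m)\otimes\mathcal F$, where $\mathcal F$ is the tensor product of the spaces $\ell^2(\N^d)$. Let $\mathsf M_C=\sum_lM_l$ be the number operator of the cluster $C$ on $\mathcal F$. Then
\begin{equation}\label{e:reservoir}
\Big(L+\sum_C2|Z_C|\mathsf M_C\Big)\varphi_k'=\lambda_k\varphi_k'.
\end{equation}
Let $\Psi'$ be the class of $(\varphi_k')$. The vectors $\Psi$ and $\Psi'$ have the same matrix elements for test operators with $\gamma_F=0$ and $\xi_C\in U_C$ for all $C$. Let $\nu'$ be the measure of $\Psi'$, averaged in the variables $z_j$, $j\in F$. By \eqref{e:zF} and \eqref{e:VC},
\begin{equation}\label{e:average}
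\nu_\Psi\text{ is the average of $\nu'$ over the translations by }\textstyle\bigoplus_CV_C.
\end{equation}

On $\Psi'$ we have $L_C=L[U_C]+\frac12|Z_C|\dim V_C$. The indices of finite clusters have therefore become bounded, and those of infinite clusters have become slow. Let $I'$ and $A$ be the new sets of bounded and slow indices, so that $\{1,\dots,m\}=A\sqcup I'\sqcup C_0$. By \eqref{e:char}, $A\neq\varnothing$, and $Z/|Z|$ may be computed from the $Z_j$, $j\in A$, alone.

\subsection{Action and angle variables}

Let $\mathcal K\subset L^2(\HH^{I'})$ be the subspace where, for each finite cluster, the $Z_j$ take their prescribed values and $L[V_C]$ is minimal. Let $(\phi_b)_{b\in\mathcal B}$ be an orthonormal basis of $\mathcal K$ with $L_{I'}\phi_b=E_b\phi_b$. As $L_{I'}$ is finite on $\Psi'$ and has compact resolvent, we have a convergent expansion
\[ \Psi'=\sum_b\Psi_b\otimes\phi_b. \]
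Here $\Psi_b$ lies in the subspace $\mathcal G$ of the ultrapower of $L^2(\HH^A)\otimes L^2_0(\HH^{C_0})\otimes\mathcal F$ on which all $j\in A$ are slow. We identify $L_0^2(\HH^{C_0})$ with $L^2(\T^{2C_0})$ by scaling, and denote its frequencies by $l\in\Z^{2C_0}$.

Let $\mathsf D$ be the family of commuting integer-valued operators formed by the $(\mathsf N_j,Z_j)_{j\in A}$, by $l$, and by the $\mathsf M_C$. Let $D$ be their number. Choose an index $j(C)$ in each cluster, and define on $\Z^D$ the quadratic polynomial
\[ \widetilde Q=\sum_{j\in A}(2n_j+1)\alpha_j+2\pi|l|^2+\sum_C2\epsilon_{j(C)}\alpha_{j(C)}M_C, \]
where $\alpha_{j(C)}$ is a constant if $C$ is finite. Equation \eqref{e:reservoir} reads
\begin{equation}\label{e:quadric}
\one\big(\widetilde Q(\mathsf D)+E_b=\lambda_k\big)\Psi_b=\Psi_b.
\end{equation}

A compact operator acting on a slow factor induces $0$ on $\mathcal G$. The essential norm of an element of $\Psi^0$ is the supremum of the modulus of its principal symbol. Hence, for each $j\in A$, the operators of Lemma \ref{l:weight} define a representation of $C_0(\mathcal Y)$ on $\mathcal G$. It is non-degenerate since $\kappa_j$ is finite, and it extends multiplication by functions of the base point. Together with multiplications on $\T^{2C_0}$ and functions of $Z/|Z|$, these commuting representations define a spectral measure on
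\[ \mathcal Y^A\times\T^{2C_0}\times\Sp. \]
We write $\mathrm{Op}(u)$ for the operator on $\mathcal G$ attached to a bounded Borel function $u$.

The torus $\T^D$ acts on this space, the angles dual to the $M_C$ acting trivially. If $u$ has weight $\sigma$ and $H=(H_k)$ is a uniformly bounded sequence of functions on $\Z^D$, then
\begin{equation}\label{e:cov}
H(\mathsf D)\,\mathrm{Op}(u)=\mathrm{Op}(u)\,H(\mathsf D+\sigma).
\end{equation}
For continuous $u$ with compact support, this follows from Lemma \ref{l:weight}. To test \eqref{e:cov} on two vectors for a Borel $u$, approximate $u$ by continuous functions $u'$ of weight $\sigma$, in $L^2$ of the $\T^D$-averages of the scalar spectral measures involved. Since $|u-u'|$ is invariant, the approximation also holds for these measures themselves.

In particular, we can split $\Psi'$ according to invariant Borel sets. We thus assume that the signs $\epsilon_j$, $j\in A$, and the set $A_0=\{j\in A\mid\zeta_j=0\}$ are fixed, and we restrict $\mathcal G$ accordingly. Using a fundamental domain for $g_j$ and polar coordinates for $\zeta_j$, we obtain Borel coordinates of two kinds. The first are the invariants
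\[ \mathbf y=\big((\mathbf x(g_j),|\zeta_j|)_{j\in A},\,p\big), \]
and the second are angles, on which $\T^D$ acts by translation.

Our test functions involve only the angles $\theta_j$ for $j\in A\setminus A_0$, the $z_j$ for $j\in A\setminus F$, and the angles of $\T^{2C_0}$. Let $\Lambda\subset\Z^D$ be the corresponding coordinate subgroup, and let
\[ \Theta_\sigma=\mathrm{Op}(e^{i\sigma\cdot t}),\qquad\sigma\in\Lambda. \]
For $j\in A_0$, functions of $\mathsf N_j$ commute with these unitary operators and with functions of $\mathbf y$. After one more splitting, each such $\mathsf N_j$ is a fixed integer, or $|\mathsf N_j|$ is infinite, on all of $\mathcal G$.

We note that $\epsilon_jp_j\geq0$ for the spectral measure. Moreover, \eqref{e:char} and \eqref{e:reservoir} give $\kappa_jZ_j^2/|Z|^2\leq\varepsilon_k$ on the spectrum of $\varphi'_k$. So
\begin{equation}\label{e:pzeta}
p_j\zeta_j=0\quad\text{almost everywhere for the spectral measures of the }\Psi_b.
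\end{equation}

\subsection{Local limits of the quadric}\label{s:profiles}

For $(\sigma,b)\in\Lambda\times\mathcal B$, let $P_{\sigma,b}$ be the projection induced by $\one(\widetilde Q(\mathsf D+\sigma)+E_b=\lambda_k)$. These countably many commuting projections have a joint spectral measure on the set of subsets of $\Lambda\times\mathcal B$.

For fixed $\tau\in\Z^D$, the number $\widetilde Q(\tau+\sigma)+E_b$ is an affine function of
\[ \iota(\sigma,b)=\big(\sigma,\widetilde Q(\sigma)+E_b\big)\in\R^{D+1}. \]
Hence $P_{s_1}\cdots P_{s_r}\leq P_s$ whenever $\iota(s)$ lies in the affine span of $\iota(s_1),\dots,\iota(s_r)$. The spectral measure is therefore carried by the preimages under $\iota$ of affine spans of finitely many points $\iota(s_i)$. There are only countably many such sets $\mathcal S$. Thus $\mathcal G=\bigoplus_{\mathcal S}\mathcal G_{\mathcal S}$, where $P_s$ is the identity on $\mathcal G_{\mathcal S}$ if $s\in\mathcal S$, and is zero otherwise.

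By \eqref{e:cov}, $\Theta_\sigma\mathcal G_{\mathcal S}=\mathcal G_{\mathcal S-\sigma}$, and functions of $\mathbf y$ preserve each $\mathcal G_{\mathcal S}$. After a last splitting, we may assume that only the translates of one set $\mathcal S$ occur, and that $\Psi'\neq0$. We will show that $\nu_\Psi$, as given by \eqref{e:average}, then lies in $\R_+\MM_{\lambda_k}$ for almost all $k$.

Let $\Lambda_0\subset\Lambda$ be the stabilizer of $\mathcal S$. Since $\mathcal G_{\mathcal S}\neq0$, some function $\widetilde Q(\tau+\sigma)+E_b$ is constant on $\mathcal S$. The quadratic part of $\widetilde Q$ thus vanishes on $\Lambda_0$. As $\pi$ is irrational, the elements of $\Lambda_0$ have $l=0$, so $\Lambda_0\subset\Z^{2A}$. Let $G\subset\T^{2A}$ be its annihilator.

We apply the spectral theorem to $\mathbf y$ and $(\Theta_\sigma)_{\sigma\in\Lambda_0}$, on a separable reducing subspace of $\mathcal G_{\mathcal S}$ whose images under the $\Theta_\sigma$ span a space containing all the $\Psi_b$. This subspace becomes $L^2(\Omega,\mathbb P)$. These operators become multiplications by $\mathbf y(\omega)$ and $e^{i\sigma\cdot t(\omega)}$, for measurable maps $\mathbf y$ and $t:\Omega\to\T^D$. The formula
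\[ \Theta_\sigma\psi\longmapsto e^{i\sigma\cdot(t(\omega)+t)}\psi(\omega),\qquad\sigma\in\Lambda,\quad\psi\in L^2(\Omega), \]
then defines a unitary map onto $L^2(\Omega\times G\times\T^{2C_0})$. For our test functions $u$, it turns $\mathrm{Op}(u)$ into multiplication by $u(\mathbf y(\omega),t(\omega)+t)$.

Under this map $\Psi'$ becomes a family of functions $f^\omega\in L^2(G\times\HH^I)$, where $I=I'\cup C_0$. By \eqref{e:quadric}, the coefficient of $e^{i\sigma\cdot t}\phi_b$ in $f^\omega$ vanishes unless $(\sigma,b)\in\mathcal S$. We read $p$, $g_j$ and $\zeta_j$ from $(\mathbf y(\omega),t(\omega))$, and absorb the $\T^{2C_0}$-component of $t(\omega)$ by translating $f^\omega$. We obtain
\begin{equation}\label{e:disint}
\nu'=\int_\Omega\Big(\prod_{j\in A}\Phi_{g_j(\omega),\zeta_j(\omega)}\times\mathrm{Id}\Big)_*\big(|f^\omega|^2dt\,dq\big)\otimes\delta_{p(\omega)}\;d\mathbb P(\omega).
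\end{equation}
Indeed, both sides agree on our test functions, and both are invariant under $\partial_{z_j}$ for $j\in F$.

\subsection{End of the proof}

Let $\mathcal T_k$ be the set of points $\tau$ of the joint spectrum of $\mathsf D$ which have the prescribed signs $\epsilon_j$ and the prescribed values of the constant $\mathsf N_j$, and which satisfy
\begin{equation}\label{e:Tk}
\widetilde Q(\tau+\sigma)+E_b=\lambda_k\qquad\text{for all }(\sigma,b)\in\mathcal S.
\end{equation}
Finitely many of these equations imply all the others. So $\one(\mathsf D\in\mathcal T_k)$ induces the identity on $\mathcal G_{\mathcal S}$, and $\mathcal T_k\neq\varnothing$ for almost all $k$. Fix such a $k$ and a point $\tau\in\mathcal T_k$, and let $M_C$ be its coordinates corresponding to the $\mathsf M_C$. We modify $f^\omega$ in three ways.
\begin{itemize}
\item We multiply it by the character of $\T^{2A}\times\T^{2C_0}$ given by $\tau$.
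\item For each infinite cluster, we multiply it by $e^{i\epsilon_jM_C\theta_j}$, where $j=j(C)$.
\item For each finite cluster, we replace in \eqref{e:svn} the ground state of $\ell^2(\N^d)$ by a basis vector with $\sum_lM_l=M_C$.
\end{itemize}
The first two operations do not change $|f^\omega|^2$, and the third does not change its average over $V_C$. We check that for almost every $\omega$ with $f^\omega\neq0$, the result, once normalized, is a model of level $\lambda_k$.

Condition (M1) is \eqref{e:Tk}, since the last two operations add the energies $2|\alpha_{j(C)}|M_C$. The frequency set $S$ is contained in a translate of the projection of $\mathcal S$ to $\Z^{2A}$. For $j\in A_0$, the elements of $\Lambda$ have $n_j=0$. So $n_j$ is constant on $S$, and $2n_j+1$ has the sign $\epsilon_j$. With \eqref{e:pzeta}, this gives (M2).

For (M3), we may assume that $(|\zeta_j(\omega)|^2)_{j\in A}$ lies in the essential range of this function of $\omega$. For $\chi\in C_c^\infty(\R)$, the operator $\mathrm{Op}(\chi(|\zeta_j|^2))$ is induced by $\chi(\kappa_j)$. Hence there are points $\tau'=(n_j',\alpha_j',\dots)\in\bigcup_{k'}\mathcal T_{k'}$ for which, simultaneously:
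\begin{itemize}
\item all $|\alpha_j'|$ are arbitrarily large, and so are the $|n_j'|$ for those $j\in A_0$ with $|\mathsf N_j|$ infinite;
\item all $(2n_j'+1)/\alpha_j'$ are arbitrarily close to $|\zeta_j(\omega)|^2$.
\end{itemize}
Let $\hat\sigma$ be the $\Z^{2A}$-component of $\tau'-\tau$. It satisfies the inequalities of (M3); note that for $j\in A_0$, $\hat n_j$ is zero or has the sign $\epsilon_j$. Subtracting the equations \eqref{e:Tk} for $\tau$ and $\tau'$, we find that
\[ 2\sum_{j\in A}(\hat\alpha_jn_j+\hat n_j\alpha_j)+4\pi\,\hat l\cdot l \]
is constant on $\mathcal S$, where $\hat l$ is an integer vector. Since $\pi$ is irrational, the first term is constant. This proves (M3).

It remains to perform the average \eqref{e:average} in \eqref{e:disint}. For the finite clusters, it is the average allowed in the definition of $\EE_{\lambda_k}$. For the infinite clusters, it only moves the points $g_j$, so it is a further superposition. Thus $\nu_\Psi\in\R_+\MM_{\lambda_k}$, and (i)$\Rightarrow$(iii) is proved.

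\section{Proof of Theorem \ref{t:main}: from models to eigenfunctions}\label{s:suff}

We prove (iii)$\Rightarrow$(ii). The set of QLs is weak-$*$ closed, by a diagonal argument over a countable dense family of symbols. Every element of $\MM_\lambda$ is a weak-$*$ limit of finite convex combinations of elements of $\EE_\lambda$. It therefore suffices to realize such a combination $\sum_{i=1}^Nc_i\mu_i$, and we may replace each $\mu_i$ by weak-$*$ approximations within $\EE_\lambda$. This closedness also gives the last assertion of Theorem \ref{t:main}.

In each model, let $j_0$ be the first index with $p_{j_0}\neq0$. By (M2), $\zeta_{j_0}=0$, and $w=2n_{j_0}+1$ is constant on $S$.

\subsection{Step 1: Simplification of the models}

\emph{We may assume that $V=0$.} Use \eqref{e:svn} on $\HH^{I_0}$, and let $\mathsf R$ be the isometry which raises every $M_l$ by $1$. It raises $L_I$ by $2b$, where $b=\sum_lb_l$. For $s\in\N$, the function
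\[ f^{(s)}=e^{-2ibs\sgn(w)z_{j_0}}\,\mathsf R^{s|w|}f \]
still defines a model of level $\lambda$. If $\xi\perp V$, then $e_\xi$ commutes with $\mathsf R$. Otherwise, by \eqref{e:ccr}, $e_\xi$ is the tensor product of a unitary operator and of a non-trivial phase space translation $\mathsf W$ of $\ell^2(\N^d)\simeq L^2(\R^d)$.

In one dimension, the matrix element of a non-trivial translation between the Hermite functions of indices $n$ and $n+r$ has modulus $(n!/(n+r)!)^{1/2}x^{r/2}e^{-x/2}|L_n^{(r)}(x)|$ for some $x>0$. For fixed $r$, this is $O(n^{-1/4})$ by Fej\'er's formula for Laguerre polynomials \cite[Theorem 8.22.1]{Sze}. So $\mathsf R^{*s}\mathsf W\mathsf R^s\to0$ weakly. Testing on monomials, we see that the measure of $f^{(s)}$ tends to the $V$-average of the measure of $f$.

\emph{We may assume that $G=\T^{2A}$ and that $S$ is finite.} Let $G^\perp\subset\Z^{2A}$ be the annihilator of $G$. Truncate the Fourier series of $f$ to $\sum_{\sigma\in S_0}e^{i\sigma\cdot t}f_\sigma$, where $S_0\subset S$ is a finite set of points which are distinct modulo $G^\perp$. View this sum as a function on $\T^{2A}\times\HH^I$, and multiply it by $|K|^{-1/2}\sum_{\sigma\in K}e^{i\sigma\cdot t}$, where $K$ is a large box in $G^\perp$. The squared modulus of this factor is a Fej\'er kernel, which tends to the Haar measure of $G$. The new frequency set $S_0+K$ is contained in $S$, and (M1)--(M3) still hold after normalization.

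\emph{We may assume that the $\mu_i$ have disjoint supports.} This is automatic for models with different $p$. Models with the same $p$ have the same $j_0$, and we move their points $g_{j_0}$ slightly, onto distinct vertical circles.

\subsection{Step 2: Choice of a common eigenvalue}

\begin{lemma}\label{l:crt}
There are integers $\ell_k\to+\infty$ and, for each of the $N$ models, vectors $\tau_k\in\Z^{2A}$, such that for every $\sigma\in S$ the point $(n,\alpha)=\sigma+\tau_k$ satisfies
\[ Q(\sigma+\tau_k)=Q(\sigma)+\ell_k,\qquad|\alpha_j|\to\infty,\qquad0<\frac{2n_j+1}{\alpha_j}\to|\zeta_j|^2,\qquad\frac{\alpha_j}{|\alpha|}\to p_j\qquad(j\in A). \]
\end{lemma}

\begin{proof}
Fix $k$. For the $i$-th model, let $w_i$ be the integer $w$ defined above, and let $\hat\sigma^i$ be given by (M3) with $\varepsilon=1/k$. Put $\bar w=\prod_i|w_i|$, and define successively
\[ K_i=k\bar w^2u_1\cdots u_{i-1},\qquad u_i=1+2K_i\hat n^i_{j_0}/w_i. \]
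The $u_i$ are positive integers, and $\bar w,u_1,\dots,u_N$ are pairwise coprime. By (M3), $\delta_i=Q(\sigma+K_i\hat\sigma^i)-Q(\sigma)$ does not depend on $\sigma\in S$. It is divisible by $K_i$, hence by $\bar w$. By the Chinese remainder theorem, there are arbitrarily large integers $\ell$ such that
\[ \ell\equiv\delta_i\pmod{w_iu_i}\qquad\text{for all }i. \]

Consider the $i$-th model. If $\zeta_j=0$, then $w_j'=2(n_j+K_i\hat n_j^i)+1$ is constant on $S$. It has the sign of $p_j$ when $p_j\neq0$, and $w_{j_0}'=w_iu_i$. In particular $w'\cdot p>0$. Adding integers $d_j$ to the coordinates $\alpha_j$ with $\zeta_j=0$ increases $Q$ by $\sum w_j'd_j$. For $j\neq j_0$, we choose multiples $d_j$ of $w_{j_0}'$ such that, as $\ell\to\infty$,
\[ d_j=\frac{\ell p_j}{w'\cdot p}+O(1)\ \text{ if }p_j\neq0,\qquad d_j=\sgn(w_j')\sqrt\ell+O(1)\ \text{ if }p_j=0. \]
By the congruence, there is an integer $d_{j_0}$ with $\delta_i+\sum w_j'd_j=\ell$, and $d_{j_0}=\ell p_{j_0}/(w'\cdot p)+O(\sqrt\ell)$.

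Let $\tau_k$ be the sum of $K_i\hat\sigma^i$ and of these $d_j$. When $\zeta_j\neq0$, the conditions on $|\alpha_j|$ and $(2n_j+1)/\alpha_j$ hold for large $k$ by (M3), since $K_i\geq k$. The other conditions hold if $\ell=\ell_k$ is chosen large enough.
\end{proof}

\subsection{Step 3: Construction of the eigenfunctions}

Consider the $i$-th model, and fix $\sigma^0\in S$. For $j\in A$, let $\psi^j_{k,\cdot}$ be given by Lemma \ref{l:states}, applied to $(g_j,\zeta_j)$ and to the $j$-th component of $\sigma^0+\tau_k$. Set
\[ \varphi_k^i=\sum_{\sigma\in S}\Big(\bigotimes_{j\in A}\psi^j_{k,\sigma_j-\sigma_j^0}\Big)\otimes f_\sigma. \]
This is well defined by (M2). By (M1), it is an eigenfunction of $L$ with eigenvalue $\lambda+\ell_k$. By Lemma \ref{l:states}, $|\varphi_k^i|^2$ tends to the projection of $\mu_i$ on $\HH^m$.

On the joint spectrum of $\varphi^i_k$ we have $Z/|Z|\to p$ and $L/|Z|^2\to\sum_{j\in A}|\zeta_j|^2p_j^2=0$. So every microlocal defect measure of $(\varphi_k^i)$ is carried by $\HH^m\times\{p\}\subset S\Sigma$, and it equals $\mu_i$. Since the $\mu_i$ have disjoint supports, the cross terms vanish in the limit. After normalization, the eigenfunctions $\sum_i\sqrt{c_i}\,\varphi_k^i$ have the QL $\sum_ic_i\mu_i$. This completes the proof of Theorem \ref{t:main}.

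\section{Proof of Theorem \ref{t:odd}}\label{s:odd}

Consider an elementary measure with $p\in\Sp_\J$. For $j\in\J$ we have $\zeta_j=0$, and $w_j=2n_j+1$ is constant on $S$, with the sign of $p_j$. The $\J$-marginal is carried by a vertical torus $\T^\J$. Its Fourier coefficient at $\gamma\in\Z^\J$ is a sum of scalar products $(f_{\sigma+\gamma},f_\sigma)$, where $\gamma$ is added to $(\alpha_j)_{j\in\J}$. By (M1), they vanish unless $Q(\sigma+\gamma)=Q(\sigma)$, that is, unless $w\cdot\gamma=0$. The marginal is therefore invariant under $\sum_{j\in\J}w_j\partial_{z_j}$, which is a multiple of some $\vec\rho^{\,\J}_s$ with $s\in\mathbf S_\J^{\rm odd}$.

By Theorem \ref{t:main}, every $\nu\in\QL$ is a superposition of elementary measures. We group them according to $\J$, and according to the first $s$, in an enumeration of $\mathbf S_\J^{\rm odd}$, for which their marginal is invariant. This gives the required decomposition.

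Conversely, for $s\in\mathbf S_\J^{\rm odd}$ the flow of $\vec\rho^{\,\J}_s$ is periodic. So $\varrho_s^\J$ is a superposition of uniform measures on its orbits. By Example (a), the sum over $\J$ of the products of $\varrho^\J$ with the Haar measure of the other factors lies in $\MM_0$. It belongs to $\QL$ by Theorem \ref{t:main}.

\section{Proof of Theorem \ref{t:convex}}\label{s:convex}

We construct three elementary measures $\mu_0,\mu_1,\mu_2$ whose possible levels are incompatible modulo $3$.

\subsection{The three measures}

Fix $r\in\{0,1,2\}$, and consider the integer-valued polynomials in $s$
\begin{gather*}
w_1=2n_1+1=1+6s,\qquad\alpha_1=r+6s^2,\qquad w_2=2n_2+1=3+6s^4,\\
\alpha_2=-(w_1+\alpha_1+w_2),\qquad\alpha_3=\tfrac13(r-w_1\alpha_1-w_2\alpha_2).
\end{gather*}
Let $\sigma(s)=(n_1,\alpha_1,n_2,\alpha_2,\alpha_3)\in\Z^5$. The polynomials $1,w_1,\alpha_1,w_1\alpha_1,w_2,w_2\alpha_2$ have degrees $0,1,2,3,4,8$, so they are linearly independent.

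Polynomials of degree at most $8$ in two variables form a space of dimension $45$. Given a large $N$, choose distinct integers $s_1,\dots,s_N$ such that no non-zero element of this space vanishes at $45$ pairs $(s_l,s_{l'})$ involving $90$ distinct indices. This only requires avoiding the zeros of finitely many non-zero determinants. On $\T^5$, with coordinates $t=(\theta_1,z_1,\theta_2,z_2,z_3)$, let
\[ F_r=N^{-1/2}\sum_{l=1}^Ne^{i\sigma(s_l)\cdot t},\qquad u_r=|F_r|^2-1. \]

Take $A=\{1,\dots,m\}$, $p=(0,0,1,0,\dots,0)$, $|\zeta_1|=|\zeta_2|=1$, and $\zeta_j=0$ for $j\geq3$. Take $G=\{z_3=\cdots=z_m\}$ and $f=F_r\,e^{i(\theta_3+\cdots+\theta_m)}$. This is a model of level $r$. Indeed, $Q=w_1\alpha_1+w_2\alpha_2+3\alpha_3=r$ on $S$, and (M3) holds with $(\hat n_j,\hat\alpha_j)=(1,2)$ for $j\leq2$ and $(0,1)$ for $j\geq3$.

Let $\mu_r$ be its measure. Since $2<\sqrt{2\pi}$, cylinders of radius $1$ are embedded, and $\mu_r$ is carried by an embedded torus $\mathcal N_r\simeq\T^5$ in $\HH^m\times\{p\}$. We choose the points $g_3$ on distinct vertical circles for the three values of $r$. Viewing $u_r$ as a function on $\mathcal N_r$, we have $|u_r|\leq N$ and
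\begin{equation}\label{e:large}
\int u_r\,d\mu_r=\int_{\T^5}u_r^2\geq1-\frac1N.
\end{equation}

\begin{lemma}\label{l:rigid}
There is an absolute constant $C$ such that, if $\mu\in\EE_\lambda$ is carried by $\mathcal N_r$ and $\lambda\notin r+\{0,2\}+3\Z$, then $|\int u_r\,d\mu|\leq C/N$.
\end{lemma}

\begin{proof}
In this proof, $I,G,f,S$ and the $\zeta_j$ refer to a model of $\mu$. We have $I=\varnothing$, because the marginal of $\mu$ on a factor in $I$ is absolutely continuous.

Since $S+G^\perp=S$, the linear form in (M3) vanishes on $G^\perp$. As $\hat\alpha_j\neq0$, the group $G$ projects onto each $\theta_j$-circle, so the law of $\theta_j$ is absolutely continuous. It follows that $\zeta_j=0$ for $j\geq3$. For $j=1,2$, either $\zeta_j=0$, and we put $\epsilon_j=0$, or the cylinder is the one of $\mathcal N_r$, and we put $\epsilon_j=1$. Thus $\mu$ is a translate of the image of $|f|^2dt$ under
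\[ G\to\T^5,\qquad t\mapsto(\epsilon_1\theta_1,z_1,\epsilon_2\theta_2,z_2,z_3). \]
Let $\tilde\sigma(s)\in\Z^{2m}$ be the pull-back of $\sigma(s)$ by this formula.

For $j>3$, $z_j-z_3$ is constant on a subset of $G$ of positive measure, so a non-zero multiple of this frequency lies in $G^\perp$. As $Q=\lambda$ on $S$, all the $2n_j+1$ with $j\geq3$ take the same value $w$ on $S$. By (M2), $w>0$.

Expanding $|f|^2$ in Fourier series and using $2|f_\sigma f_{\sigma'}|\leq|f_\sigma|^2+|f_{\sigma'}|^2$, we get
\[ \Big|\int u_r\,d\mu\Big|\leq\frac1N\max_{\sigma^0\in S}\#\{(l,l')\mid l\neq l',\ R_{\sigma^0}(s_l,s_{l'})=0\}, \]
where $R_{\sigma^0}(s,s')=Q(\sigma^0+\tilde\sigma(s)-\tilde\sigma(s'))-\lambda$ has degree at most $8$. Suppose that none of the polynomials $R_{\sigma^0}(\cdot,s_l)$ and $R_{\sigma^0}(s_l,\cdot)$ is zero. Then each index belongs to at most $16$ of the pairs being counted, and a maximal family of disjoint pairs has at most $44$ members. The number of pairs is thus at most $C=88\cdot16$.

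Otherwise, there are integers $a_j,b_j,b$ and a sign such that, identically in $s$,
\[ \sum_{j=1,2}\big(a_j\pm\epsilon_jw_j(s)\big)\big(b_j\pm\alpha_j(s)\big)+w\big(b\pm\alpha_3(s)\big)=\lambda. \]
The coefficient of $w_j\alpha_j$ is $\epsilon_j\mp w/3$. Since $w>0$, the sign is $+$, $w=3$ and $\epsilon_1=\epsilon_2=1$. The coefficients of $w_1,\alpha_1,w_2$ then give $a_1=a_2=b_1=b_2$. The constant term gives $\lambda=2a_1^2+3b+r$, which contradicts the assumption on $\lambda$.
\end{proof}

\subsection{Conclusion}

Each $\mu_r$ belongs to $\QL$. Suppose that $\nu=\frac13(\mu_0+\mu_1+\mu_2)$ does too. By Theorem \ref{t:main}, $\nu=(1-\varepsilon)\nu'+\varepsilon\nu''$, where $0\leq\varepsilon\leq N^{-2}$, $\nu''$ is a probability measure and $\nu'\in\MM_\lambda$ for some $\lambda$. Almost every elementary component of $\nu'$ is carried by $\mathcal N_0\cup\mathcal N_1\cup\mathcal N_2$. Since $p_3\neq0$, its third marginal lies on one vertical circle, so it is carried by a single $\mathcal N_r$.

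There is an $r$ such that $\lambda\notin r+\{0,2\}+3\Z$. For this $r$, \eqref{e:large} and Lemma \ref{l:rigid} give
\[ \frac13\Big(1-\frac1N\Big)\leq\int_{\mathcal N_r}u_r\,d\nu\leq\frac{C+1}N. \]
This is false for large $N$, which proves Theorem \ref{t:convex}.

\begin{thebibliography}{99}

\bibitem{AFM} N.~Anantharaman, C.~Fermanian Kammerer and F.~Maci\`a, Semiclassical completely integrable systems: long-time dynamics and observability via two-microlocal Wigner measures. \emph{Amer. J. Math.} 137 (2015).

\bibitem{AM} N.~Anantharaman and F.~Maci\`a, Semiclassical measures for the Schr\"odinger equation on the torus. \emph{J. Eur. Math. Soc.} 16 (2014).

\bibitem{Arn} V.~Arnaiz, Quantum limits of the Martinet sub-Laplacian. arXiv:2505.19326.

\bibitem{ArM} V.~Arnaiz and F.~Maci\`a, Localization and delocalization of eigenmodes of harmonic oscillators. \emph{Proc. Amer. Math. Soc.} 150 (2022).

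\bibitem{AR} V.~Arnaiz and G.~Rivi\`ere, Quantum limits of perturbed sub-Riemannian contact Laplacians in dimension 3. arXiv:2306.10757.

\bibitem{AGH} L.~Auslander, L.~Green and F.~Hahn, \emph{Flows on homogeneous spaces}. Ann. of Math. Stud. 53, Princeton University Press, 1963.

\bibitem{CHT} Y.~Colin de Verdi\`ere, L.~Hillairet and E.~Tr\'elat, Spectral asymptotics for sub-Riemannian Laplacians, I: Quantum ergodicity and quantum limits in the 3-dimensional contact case. \emph{Duke Math. J.} 167 (2018), 109--174.

\bibitem{FF} C.~Fermanian Kammerer and V.~Fischer, Quantum evolution and sub-Laplacian operators on groups of Heisenberg type. \emph{J. Spectr. Theory} 11 (2021), 1313--1367.

\bibitem{FFF} C.~Fermanian Kammerer, V.~Fischer and S.~Flynn, Some remarks on semi-classical analysis on two-step nilmanifolds. arXiv:2211.14273.

\bibitem{Jak} D.~Jakobson, Quantum limits on flat tori. \emph{Ann. of Math.} 145 (1997), 235--266.

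\bibitem{JZ} D.~Jakobson and S.~Zelditch, Classical limits of eigenfunctions for some completely integrable systems. In \emph{Emerging applications of number theory}, IMA Vol. Math. Appl. 109, Springer, 1999.

\bibitem{Lec} J.~Lechaux, Long-time dynamics for the magnetic Schr\"odinger equation on the torus. arXiv:2609.19224.

\bibitem{Let} C.~Letrouit, Quantum limits of sub-Laplacians via joint spectral calculus. \emph{Doc. Math.} 28 (2023), 55--104; arXiv:2007.00910.

\bibitem{MR} L.~Morin and G.~Rivi\`ere, Quantum unique ergodicity for magnetic Laplacians on $\T^2$. arXiv:2411.18449.

\bibitem{Str} R.~S.~Strichartz, A functional calculus for elliptic pseudo-differential operators. \emph{Amer. J. Math.} 94 (1972), 711--722.

\bibitem{Sze} G.~Szeg\H{o}, \emph{Orthogonal polynomials}. 4th edition, American Mathematical Society, 1975.

\bibitem{Wei} A.~Weinstein, Asymptotics of eigenvalue clusters for the Laplacian plus a potential. \emph{Duke Math. J.} 44 (1977), 883--892.

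\end{thebibliography}

\end{document}
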